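\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator{\Hopf}{Hopf}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal bounds for Scherk asymptotics]{Optimal Universal Bounds for Harmonic Maps to the Hyperbolic Plane with Prescribed Scherk Asymptotics}
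\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At the punctures of an arbitrary compact Riemann surface we prescribe arbitrary harmonic maps $\omega_1,\dots,\omega_k:\C\to\HH^2$, for instance Scherk maps, normalized by $\omega_i(0)=o$. We construct a harmonic map of the punctured surface whose distance from $\omega_i$ on the $i$-th end is at most
\[
C_0\Big(1+\sum_{j}\max_{|z|\le2}d(\omega_j(z),o)\Big).
\]
The constant $C_0$ is absolute: it does not depend on the genus, the conformal structure, the number of punctures or the maps. The bound is optimal up to the value of $C_0$. Without the normalization, we determine exactly which data admit a bound independent of the surface. For Scherk data we also show that, after a small change of coordinate, the distance decays exponentially, and we find the optimal exponent.
\end{abstract}

\maketitle
\tableofcontents

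\section{Introduction}

By the work of Han, Tam, Treibergs and Wan \cite{HTTW}, every nonconstant polynomial quadratic differential is the Hopf differential of a harmonic diffeomorphism from $\C$ onto the interior of an ideal polygon in $\HH^2$. These diffeomorphisms are known as \emph{Scherk maps}. Huang \cite{Huang} used them as models at infinity for harmonic maps from once-punctured surfaces of higher genus onto regular ideal polygons with an even number of sides.

Li, Liu and Xu \cite[Theorem 1.1]{LLX} allow several punctures. They assume that the surface has an antiholomorphic involution fixing each puncture, and that each polynomial is real, of even degree, and has negative leading coefficient. They obtain a harmonic map within some distance $C$ of the prescribed Scherk maps near the punctures. Their constant depends on the surface, the punctures and the polynomials \cite[Remark 5.5]{LLX}.

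Related existence theorems with nontrivial monodromy are due to Gupta \cite{Gupta} and to Gupta and Sau \cite{GS}. There is also a gauge-theoretic approach. Extending work of Simpson \cite{Simpson}, Wu and Zhang \cite{WZ} find harmonic metrics at bounded distance from a background metric on analytically stable flat bundles. Since $\HH^2$ is totally geodesic in $SL_2(\C)/SU(2)$, their theorem can be used to remove the symmetry hypotheses on any one fixed surface, and we do not claim bare existence as new. None of these results bounds the distance independently of the surface. In this paper we prove such a bound, with no symmetry hypothesis, and show that it is optimal.

A \emph{marked surface} is a compact connected Riemann surface $X$ with a set $D=\{p_1,\dots,p_k\}$ of $k\ge1$ points, pairwise disjoint punctured neighborhoods $E_i$ of the $p_i$, and biholomorphisms $\eta_i:E_i\to\{|z|>1\}$ with $\eta_i\to\infty$ at $p_i$. Let $d$ denote the distance in $\HH^2$, and fix $o\in\HH^2$. Given maps $\omega_i:\C\to\HH^2$, the \emph{deviation} of a map $h:X\backslash D\to\HH^2$ is
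\[
\dev(h)=\max_i\,\sup_{E_i}\,d(h,\omega_i\circ\eta_i).
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $\omega_1,\dots,\omega_k:\C\to\HH^2$ be nonconstant harmonic maps.
\begin{enumerate}
\item[(a)] Suppose $\omega_i(0)=o$ for all $i$, and put $S=\sum_i\max_{|z|\le2}d(\omega_i(z),o)$. On every marked surface there is a harmonic map $h:X\backslash D\to\HH^2$ with
\[
\dev(h)\le C_0(1+S),
\]
where $C_0$ is an absolute constant.
\item[(b)] With no normalization, the following are equivalent.
\begin{itemize}
\item There is $C=C(\omega_1,\dots,\omega_k)$ such that every marked surface carries a harmonic map with $\dev(h)\le C$.
\item No two of the images $\omega_i(\C)$ are distinct geodesics with a common ideal endpoint.
\end{itemize}
\end{enumerate}
A harmonic map of finite deviation is unique unless all the images lie in one geodesic.
\end{theorem}

Part (b) contains the existence theorem of \cite{LLX}, because the geodesic images allowed there are all orthogonal to one line. It also covers Scherk maps of arbitrary nonconstant complex polynomials in arbitrary position, and maps with transcendental Hopf differential. If $\Hopf(\omega_i)=P_i\dd z^2$, then part (a) and Lemma~\ref{lem:size} bound the deviation by an absolute multiple of
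\[
\sum_i\Big(1+\max_{|z|\le3}|P_i|^{1/2}\Big),
\]
whatever the degrees of the $P_i$.

One might hope to replace the sum defining $S$ by a maximum, or to omit the summand $1$. Neither is possible.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c_0>0$ with the following property. For every $S_0>0$ there are data as in Theorem~\ref{thm:main}(a) with $S\le S_0$, and a marked surface on which every harmonic map has $\dev(h)\ge c_0(1+S_0)$. Moreover, for any $k\ge2$ and any prescribed positive values of the $k$ summands of $S$, there are Scherk data and a marked surface that force $\dev(h)\ge S/8$.
\end{theorem}

For Scherk data, bounded distance improves to exponential convergence.

\begin{theorem}\label{thm:exp}
Let $h$ be harmonic with $\dev(h)<\infty$. Suppose $\Hopf(\omega_i)=P\dd z^2$, where $P=az^n+\cdots$ is a polynomial and $a\ne0$. There is a holomorphic coordinate $\tilde\eta_i=\eta_i+O(|\eta_i|^{-n/2})$ near $p_i$ such that $\Hopf(h)=\tilde\eta_i^*(P\dd z^2)$ and, for every $c<2$,
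\[
d(h,\omega_i\circ\tilde\eta_i)=O(e^{-c\varrho}),\qquad \varrho=\frac{2\sqrt{|a|}}{n+2}\,|\eta_i|^{(n+2)/2}.
\]
There are examples in which this estimate fails for every $c>2$.
\end{theorem}

As in \cite{Huang,LLX}, we obtain $h$ as a limit of solutions of Dirichlet problems. The a priori estimate is different. We join the distance to a base point on the compact core and the distances to the models on the ends into one function. This function fails to be subharmonic only on one annulus in each end. If the solution is far from the base point on such an annulus, negative curvature forces the total Laplacian there to be nonnegative. Each end then acts at worst as a dipole, and the potential of a dipole has a bound that is the same on every Riemann surface. Testing a harmonic map against distance functions from remote points is an idea used in \cite{BH,RS}. The stability hypothesis of \cite{RS} forces a spectral gap on the domain, so it cannot hold on a punctured compact surface.

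\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects background and an estimate for Green functions. Section~\ref{sec:gradient} bounds the gradient of the Dirichlet solutions, and Section~\ref{sec:flux} proves the inequality for distant ends. Theorems~\ref{thm:main}, \ref{thm:sharp} and \ref{thm:exp} are proved in Sections~\ref{sec:proof}, \ref{sec:sharp} and \ref{sec:exp}. Appendix~\ref{app:thin} constructs the entire maps needed for small $S_0$.

\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive absolute constants unless we say otherwise. On planar domains, derivatives and integrals are Euclidean. We identify $E_i$ with $\{|z|>1\}$ and use the nested annuli
\[
A_l=\{1+\tfrac l{10}<|z|<2-\tfrac l{10}\},\qquad l=0,1,2,3.
\]
A bounded subharmonic function on a finitely punctured compact surface is constant.

\subsection{Harmonic maps}
We use the following standard facts about harmonic maps to $\HH^2$; see \cite{SY}. The Dirichlet problem on a compact bordered surface with smooth boundary values has a unique solution. It is smooth up to the boundary and varies continuously in $C^1$ along smooth families of boundary values \cite{Hamilton,HKW}. The distance between two harmonic maps is subharmonic, as is the distance from a harmonic map to a closed convex set. On a planar domain $|\dd f|$ is subharmonic, by the Bochner formula. Locally bounded families are precompact in $C^1_{\mathrm{loc}}$, by \cite{Cheng} and elliptic regularity.

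Let $\ell$ be a geodesic ray from $y$ to $\xi\in\partial_\infty\HH^2$. Write $\HH^2$ as the hyperboloid $x_0^2-x_1^2-x_2^2=1$, $x_0>0$, with $\ell(t)=(\cosh t,\sinh t,0)$. The \emph{horocyclic coordinates} $(\beta,\zeta)$ of $\ell$ are defined by
\begin{equation}\label{eq:coords}
x_0-x_1=e^\beta,\qquad x_2=e^\beta\zeta .
\end{equation}
Then $\beta$ is the Busemann function of $\xi$ vanishing at $y$, the level sets of $\zeta$ are the geodesics ending at $\xi$, and the metric is $\dd\beta^2+e^{2\beta}\dd\zeta^2$. The coordinates of a harmonic map $f$ satisfy
\begin{gather}
\Delta x_j=|\dd f|^2x_j,\label{eq:linear}\\
\Delta\beta=e^{2\beta}|\nabla\zeta|^2,\qquad \operatorname{div}(e^{2\beta}\nabla\zeta)=0.\label{eq:horo}
\end{gather}
By \eqref{eq:linear}, the square of any linear combination of the $x_j$ is subharmonic.

\begin{lemma}\label{lem:geodesic}
A nonconstant harmonic map from a finitely punctured compact surface that stays within bounded distance of a geodesic takes its values in that geodesic.
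\end{lemma}

\begin{proof}
Let the geodesic be $\{x_2=0\}$. Along the map $f$, the function $x_2^2$ is bounded and $\Delta x_2^2\ge2|\dd f|^2x_2^2$. So it is constant, and the constant is zero.
\end{proof}

\subsection{Scherk maps}
As in \cite{LLX}, we count the maps $z\mapsto\gamma(\re(\lambda z))$, with $\gamma$ a unit speed geodesic and $\lambda\ne0$, as degenerate Scherk maps. Their Hopf differential is $\frac14\lambda^2\dd z^2$.

\begin{lemma}\label{lem:size}
If $\omega:\C\to\HH^2$ is harmonic with $\Hopf(\omega)=P\dd z^2$, then $|\dd\omega|^2\le C(1+\max_{|z|\le3}|P|)$ on $\{|z|\le2\}$.
\end{lemma}

\begin{proof}
The holomorphic and antiholomorphic energy densities satisfy $|\dd\omega|^2=2(H+L)$, $HL=|P|^2$, and $\Delta\log H=2(H-L)$ where $H>0$. At a positive maximum of $(9-|z|^2)^2H$ in $\{|z|\le3\}$ we get $H-L\le36(9-|z|^2)^{-2}$. Hence $H\le|P|+36(9-|z|^2)^{-2}$ at that point, which bounds the maximum. The same argument applies to $L$.
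\end{proof}

The next estimate goes back to \cite{Minsky,Han}. We take it from \cite[Appendix A]{LLX}, where the proof of Lemma A.1 gives the rate $\sqrt R\,e^{-2R}$.

\begin{lemma}\label{lem:decay}
Let $0<c<2$. Let $F$ be harmonic on a disk of radius $R\ge4$ in the plane of $\tau=x+\ii y$, with $\Hopf(F)=\dd\tau^2$. At the center, $\big||F_x|-2\big|$, $|F_y|$ and the geodesic curvature of $x\mapsto F$ are at most $C_ce^{-cR}$ in absolute value.
\end{lemma}

\subsection{Other auxiliary results}
If $v$ is subharmonic on $A_0$, then testing against a cutoff function and using the Riesz decomposition gives
\begin{equation}\label{eq:sub}
\int_{A_1}|\nabla v|+(\Delta v)(A_1)\le C\inf_{b\in\R}\|v-b\|_{L^1(A_0)}.
\end{equation}
If $U$ is a round disk or annulus and $\bar F$ is the mean of a Lipschitz function $F$ on $U$, the weighted Poincar\'e inequality \cite{BS} states that
\begin{equation}\label{eq:poincare}
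\int_U|F-\bar F|^2\le C_U\int_U\dist(\cdot,\partial U)^2\,|\nabla F|^2 .
\end{equation}

The global geometry of the surface will enter only through the following lemma. Its proof uses Stampacchia's truncation method \cite{Stampacchia}.

\begin{lemma}\label{lem:green}
Let $\Omega$ be a compact connected Riemann surface with nonempty smooth boundary, and let $A_0$ be conformally embedded in its interior. Let $g\ge0$ be the Dirichlet Green function with any pole, normalized so that $-\Delta g$ is a unit point mass. If $\bar g$ is the Euclidean mean of $g$ on $A_0$, then
\[
\|g-\bar g\|_{L^1(A_0)}\le C,\qquad \inf_{A_1}g\ge\bar g-C.
\]
\end{lemma}

\begin{proof}
The flux of $g$ through a regular level curve is $1$. By the coarea formula, $\int_{\{a<g<b\}}|\nabla g|^2\le b-a$. Let $b$ be a median of $g$ on $A_0$, and let $t>0$. Each function $T_\pm=\min\{(g-b)_\pm,t\}$ vanishes on at least half of $A_0$ and has Dirichlet integral at most $t$. The Sobolev--Poincar\'e inequality on $A_0$ gives $\|T_\pm\|_{L^4(A_0)}^4\le Ct^2$. So the set $\{|g-b|\ge t\}\cap A_0$ has area at most $Ct^{-2}$. Integrating in $t$ gives $\|g-b\|_{L^1(A_0)}\le C$, and the first claim follows. The second is the mean value inequality for the subharmonic function $(\bar g-g)_+$.
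\end{proof}

\section{A uniform gradient bound}\label{sec:gradient}

To treat both parts of Theorem~\ref{thm:main} together, we replace the base point by a compact convex polygon $Y\subset\HH^2$, which may be a segment or a point. Put
\[
\delta_i=\max\{d(\omega_i(z),y):|z|\le2,\ y\in Y\},\qquad S=\sum_i\delta_i .
\]
For $Y=\{o\}$ this is the number $S$ of the introduction. The diameter of $Y$ is at most $2\delta_i$.

For $r>1$, let $\Sigma_r$ be $X\backslash D$ with all the sets $\{|\eta_i|>r\}$ removed. Fix $s>2$. Let $h=h^s:\Sigma_s\to\HH^2$ be the harmonic map equal to $\omega_i$ on the $i$-th boundary circle. The functions
\[
v=d(h,Y)\ \text{ on }\Sigma_s,\qquad f_i=d(h,\omega_i)\ \text{ on }E_i\cap\Sigma_s
\]
are subharmonic, and $|f_i-v|\le\delta_i$ on the copy of $A_0$ in $E_i$.

Fix a smooth radial function $\chi$ with values in $[0,1]$, equal to $0$ for $|z|\le1.4$ and to $1$ for $|z|\ge1.6$. On the copy of $A_0$ in $E_i$ define
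\[
u=\max\{v-\delta_i\chi,\ f_i-\delta_i(1-\chi)\}.
\]
Then $|u-v|\le\delta_i$ there. Also $u=v$ where $\chi=0$, and $u=f_i$ where $\chi=1$. So $u$ extends continuously to $\Sigma_s$, by $v$ on the core and by $f_i$ on the rest of each end. It vanishes on $\partial\Sigma_s$.

Let $\nu_i$ be the measure on $E_i$ with density $\delta_i|\Delta\chi|$, and let $\nu=\sum_i\nu_i$. Both functions in the maximum have Laplacian at least $-\nu_i$, hence so does $u$. Therefore
\[
\mu=\Delta u+\nu
\]
is a nonnegative measure on the interior of $\Sigma_s$. We write $|\mu|$ and $|\nu|$ for the total masses.

\begin{proposition}\label{prop:gradient}
In every end, $|\dd h|\le C(1+S)$ on $\overline{A_2}$.
\end{proposition}

\begin{proof}
The mean of $f_i$ over $\{|z|=r\}$ is convex in $\log r$, nonnegative, and zero at $r=s$. So it is nonincreasing, and the outward flux of $u$ near $\partial\Sigma_s$ is nonpositive. Hence $|\mu|\le|\nu|\le CS$.

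By the Riesz representation, $u$ is the Green potential of $\nu-\mu$ on $\Sigma_s$. Lemma~\ref{lem:green} and Fubini's theorem give $\|u-\bar u\|_{L^1(A_0)}\le CS$ in each end, where $\bar u$ is the mean over that copy of $A_0$.

Fix $y_0\in Y$ and put $v_0=d(h,y_0)$. Since $|v_0-u|\le3\delta_i$ on $A_0$, \eqref{eq:sub} yields
\[
\int_{A_1}|\nabla v_0|+(\Delta v_0)(A_1)\le CS.
\]
Where $h\ne y_0$ we have $\Delta v_0=\coth v_0\,(|\dd h|^2-|\nabla v_0|^2)$, so $|\dd h|\le|\nabla v_0|+\sqrt{\Delta v_0}$. On $\{h=y_0\}$ we have $\dd h=0$ almost everywhere. Thus $\int_{A_1}|\dd h|\le C(S+\sqrt S)$. The mean value inequality for $|\dd h|$ finishes the proof.
\end{proof}

\section{Flux through a distant end}\label{sec:flux}

A \emph{normal ray} of $Y$ is a geodesic ray from a point $y\in Y$ along which $y$ remains the nearest point of $Y$. These rays foliate $\HH^2\backslash Y$. They form a circle, which we parametrize by a variable $\theta$ equal to arclength along the sides and to angle at the vertices. With $r=d(\cdot,Y)$, the metric is $\dd r^2+\cosh^2r\dd\theta^2$ over a side and $\dd r^2+\sinh^2r\dd\theta^2$ over a vertex. Off $Y$ the function $r$ is $C^1$ and piecewise smooth, with Hessian $\sinh r\cosh r\dd\theta^2$ in both cases. So wherever $v>0$,
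\begin{equation}\label{eq:lapv}
\Delta v=\sinh v\cosh v\,|\nabla(\theta\circ h)|^2 .
\end{equation}

\begin{definition}
Let $K\ge1$. The polygon $Y$ is \emph{$K$-adapted} if, for every $i$ and in the horocyclic coordinates of every normal ray,
\begin{equation}\label{eq:adapted}
|\zeta(\omega_i(0))|\le K\osc_{\{|z|\le1\}}(\zeta\circ\omega_i).
\end{equation}
\end{definition}

If $\omega_i(0)=o$ for all $i$, then $Y=\{o\}$ is $1$-adapted, because the left side vanishes.

Assume from now on that $Y$ is $K$-adapted. By Proposition~\ref{prop:gradient} there is an absolute $C_1\ge1$ such that
\[
\Lambda=C_1(1+S+\log K)
\]
bounds the oscillation of $v$ on $\overline{A_2}$ in every end.

Fix a radial $C^{1,1}$ function $\varphi$ with values in $[0,1]$ that vanishes off $A_2$, equals $1$ on $A_3$, and satisfies $\varphi\ge c\dist(\cdot,\partial A_2)^2$ on $A_2$.

\begin{proposition}\label{prop:flux}
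There is an absolute constant $C_2$ such that, if $v\ge C_2\Lambda$ on the copy of $\overline{A_2}$ in $E_i$, then
\[
\int_{E_i}\varphi\dd\mu\ge|\nu_i|.
\]
\end{proposition}

\begin{proof}
We drop the index $i$ and put $m=\min_{\overline{A_2}}v$. We may assume $m\ge2\Lambda$. Since $\varphi=1$ on the support of $\nu_i$, we must prove that $\int u\,\Delta\varphi\ge0$. We will split $f$ into two subharmonic functions and an error, and show that their Laplacians absorb the error.

\emph{Step 1: choice of a ray.} Put $I_1=\int\varphi\,\Delta v\ge0$. Embed the circle of normal rays in $\R^2$ as a round circle of the same length. Let $\theta_0$ be a point of this circle nearest to the mean of $\theta\circ h$ over $A_2$. The chordal distance from $\theta\circ h$ to $\theta_0$ is at most twice its distance to that mean. By \eqref{eq:poincare} and \eqref{eq:lapv},
\[
\int_{A_2}|\theta\circ h-\theta_0|^2\le Ce^{-2m}I_1,
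\]
where the distance is now measured along the circle.

Let $\ell$ be the normal ray with parameter $\theta_0$, and let $y$ be its initial point. Let $(v_y,\vartheta)$ be the polar coordinates of $h$ at $y$, with $\vartheta\in[-\pi,\pi]$ measured from $\ell$. Then $m\le v\le v_y\le m+3\Lambda$ on $A_2$. The point $h(z)$ is joined to $\ell$ by an arc of a level curve of $d(\cdot,Y)$. This arc has length at most $\cosh v\,|\theta\circ h-\theta_0|$ and stays at distance at least $v$ from $y$. Hence $|\vartheta|\le\coth v\,|\theta\circ h-\theta_0|$. For $\alpha=e^m|\vartheta|$ we obtain
\begin{equation}\label{eq:alpha}
\int_{A_2}\alpha^2\le CI_1 .
\end{equation}

\emph{Step 2: the model.} In the rest of the proof, $x_0,x_1,x_2,\beta,\zeta$ are the coordinates \eqref{eq:coords} of $\omega$ with respect to $\ell$. On $B=\{|z|<1.8\}$ we have $|\beta|\le\Lambda$ and $|x_1|\le e^\Lambda$. Let $\tilde\varphi$ equal $1$ on $\{|z|\le1.7\}$ and $\varphi$ elsewhere, and put $I_2=\int\tilde\varphi\,\Delta\beta\ge0$. If $\bar\zeta$ is the mean of $\zeta$ on $B$, then \eqref{eq:horo} and \eqref{eq:poincare} give
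\[
\int_B|\zeta-\bar\zeta|^2\le Ce^{2\Lambda}I_2 .
\]
The function $e^\beta(\zeta-\bar\zeta)$ is a linear combination of the $x_j$, so its square is subharmonic. Thus
\[
\sup_{|z|\le1}|\zeta-\bar\zeta|^2\le Ce^{6\Lambda}I_2.
\]
By \eqref{eq:adapted}, $|\bar\zeta|\le3K\sup_{|z|\le1}|\zeta-\bar\zeta|$. Since $K\le e^\Lambda$ and $x_2=e^\beta\zeta$, we get
\begin{equation}\label{eq:x2}
\int_Bx_2^2\le Ce^{10\Lambda}I_2 .
\end{equation}

\emph{Step 3: the error.} We have
\[
\cosh f=x_0\cosh v_y-(x_1\cos\vartheta+x_2\sin\vartheta)\sinh v_y
\]
and $x_0+x_1=(1+x_2^2)e^{-\beta}$. Therefore
\[
\cosh f-\cosh(v_y+\beta)=\tfrac12e^{-v_y-\beta}x_2^2+\big(x_1(1-\cos\vartheta)-x_2\sin\vartheta\big)\sinh v_y .
\]
On $A_2$ the right side is at most $Ce^{4\Lambda}(\alpha^2+x_2^2)$ in absolute value. Both $f$ and $v_y+\beta$ are at least $m-\Lambda\ge1$. So
\[
|f-v_y-\beta|\le Ce^{5\Lambda-m}(\alpha^2+x_2^2).
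\]
Since $\ell$ is normal, $Y$ lies in the half-plane that is bounded by the perpendicular to $\ell$ at $y$ and is opposite to $\ell$. Hence $\sinh v\ge\sinh v_y\cos\vartheta$, which gives
\[
0\le v_y-v\le\frac{(1-\cos\vartheta)\sinh v_y}{\cosh v}\le Ce^{3\Lambda-2m}\alpha^2.
\]
By \eqref{eq:alpha} and \eqref{eq:x2}, the error $\mathcal E=f-v-\beta$ satisfies
\[
\int_{A_2}|\mathcal E|\le Ce^{15\Lambda-m}(I_1+I_2).
\]

\emph{Step 4: absorption.} The bounded function $\Delta\varphi$ is supported in two collars. On the inner collar $u=v$. On the outer collar $u=v+\beta+\mathcal E$ and $\Delta\varphi=\Delta\tilde\varphi$. Consequently
\[
\int u\,\Delta\varphi=I_1+I_2+\int\mathcal E\,\Delta\tilde\varphi\ge\big(1-Ce^{15\Lambda-m}\big)(I_1+I_2).
\]
As $\Lambda\ge1$, this is nonnegative when $m\ge C_2\Lambda$ for a large absolute $C_2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

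\begin{proposition}\label{prop:bound}
If $Y$ is $K$-adapted, then every marked surface carries a harmonic map with $\dev(h)\le C(1+S+\log K)$.
\end{proposition}

\begin{proof}
Consider $h=h^s$. Call an end \emph{distant} if it satisfies the hypothesis of Proposition~\ref{prop:flux}. In any other end, $v\le(C_2+1)\Lambda$ on $\overline{A_2}$. Let $\Omega$ be $\Sigma_s$ with $\{|\eta_i|>1.2\}$ removed from each end that is not distant. Then $\Omega$ is connected, and $u\le(C_2+1)\Lambda$ on $\partial\Omega$.

Let $g$ be the Green function of $\Omega$ with pole at an interior point $p$. For a distant end, let $g_i\ge0$ be the infimum of $g$ on its copy of $A_1$. The Riesz representation and Proposition~\ref{prop:flux} give
\begin{align*}
u(p)-(C_2+1)\Lambda&\le\sum_{i\text{ distant}}\Big(\int g\dd\nu_i-\int_{E_i}g\varphi\dd\mu\Big)\\
&\le\sum_{i\text{ distant}}\int(g-g_i)\dd\nu_i .
\end{align*}
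The density of $\nu_i$ is at most $C\delta_i$, so by Lemma~\ref{lem:green} the last sum is at most $CS$. Hence $u\le C\Lambda$ on $\Omega$, and in particular $v\le C\Lambda$ on $\Sigma_{1.2}$.

It follows that $f_i\le C\Lambda$ on $\{1<|z|\le1.2\}$ in every end. The maximum principle extends this bound to $\{1<|z|\le s\}$. These bounds are independent of $s$, so a subsequence of $h^s$ converges to the required map as $s\to\infty$.
\end{proof}

\begin{lemma}\label{lem:polygon}
If no two images $\omega_i(\C)$ are distinct geodesics with a common endpoint, then some polygon $Y$ is $K$-adapted for some $K$.
\end{lemma}

\begin{proof}
A nonconstant entire harmonic map into a geodesic is onto that geodesic. If no image is a geodesic, let $Y$ be a point. Otherwise parametrize by arclength the distinct geodesics $\gamma$ that occur as images, and let $Y$ be the convex hull of all the points $\gamma(\pm T)$.

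The endpoints of these geodesics are all distinct. So for large $T$, the other points generating $Y$ are seen from $\gamma(T)$ within angle $\pi/4$ of $-\gamma'(T)$. Then $\gamma|_{[T,\infty)}$ is a normal ray, and all nearby normal rays also start at $\gamma(T)$. The same holds at $\gamma(-T)$. Fix such a $T$.

Both $|\zeta(\omega_i(0))|$ and the oscillation in \eqref{eq:adapted} are continuous on the circle of normal rays. By compactness, it suffices to find $K$ near a ray at which the oscillation vanishes. By real analyticity, $\omega_i(\C)$ is then a geodesic $\gamma$ with the same endpoint as the ray. Distinct normal rays have distinct endpoints, so we may assume that the ray is $\gamma|_{[T,\infty)}$.

In the coordinates of any nearby normal ray, $\zeta(\gamma(T))=0$. By \eqref{eq:horo}, $(\zeta\circ\gamma)'=\kappa e^{-2\beta\circ\gamma}$ for a constant $\kappa$, and $|\beta(\gamma(t))|\le|t-T|$. Hence $|\zeta(\omega_i(0))|$ is at most a fixed multiple of $|\kappa|$, while the oscillation is at least a fixed positive multiple of $|\kappa|$.
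\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Proposition~\ref{prop:bound} with $Y=\{o\}$ and $K=1$. In part (b), the condition on the images is sufficient by Lemma~\ref{lem:polygon} and Proposition~\ref{prop:bound}.

Suppose now that a uniform bound holds, and that $\omega_1(\C)$ and $\omega_2(\C)$ are distinct geodesics ending at $\xi$. On the Riemann sphere take $p_1=2$, $p_2=-2$ and $p_j=jR$ for $j\ge3$, with $\eta_j(x)=1/(x-p_j)$. The solutions are bounded on the circles $\partial E_j$ uniformly in $R$. By the maximum principle they are uniformly bounded outside the $E_j$. Letting $R\to\infty$, we get a harmonic map $h$ on $\C\backslash\{\pm2\}$. It is bounded near $\infty$ and at bounded distance from $\omega_j\circ\eta_j$ on $E_j$ for $j=1,2$.

Use horocyclic coordinates at $\xi$. The functions $\beta\circ\omega_1$ and $\beta\circ\omega_2$ are harmonic. So
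\[
\beta\circ h-\beta\circ\omega_1\circ\eta_1-\beta\circ\omega_2\circ\eta_2
\]
is bounded and subharmonic on $\C\backslash\{\pm2\}$, hence constant. By \eqref{eq:horo}, $\zeta\circ h$ is constant, so $h$ maps into a geodesic. Two distinct complete geodesics then lie in a bounded neighborhood of this one, which is impossible.

Finally, two harmonic maps on $X\backslash D$ at bounded distance coincide unless each has image in a geodesic \cite[Proposition 5.6]{LLX}. If a map of finite deviation has image in a geodesic, then Lemma~\ref{lem:geodesic} puts every $\omega_i(\C)$ in that geodesic. This proves uniqueness.
\end{proof}

\section{Optimality of the bound}\label{sec:sharp}

We first show that the contributions of different ends can add up.

\begin{proposition}\label{prop:series}
Let $k\ge2$ and $\lambda_1,\dots,\lambda_k>0$. Let $\omega_j(z)=\gamma(\lambda_j\re z)$, where $\gamma$ is a unit speed geodesic with $\gamma(0)=o$. There is a marked sphere on which every harmonic map has $\dev(h)\ge S/8$.
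\end{proposition}

\begin{proof}
Let $X$ be the cylinder $\C/2\pi\ii\Z$ with its two ends filled in. Put $p_j=3j$ and $\eta_j(x)=1/(x-p_j)$. The function
\[
H(x)=\sum_j\frac{\lambda_j}2\re\coth\frac{x-p_j}2
\]
is harmonic on $X\backslash D$, and $H-\lambda_j\re\eta_j$ has a finite limit $H_j$ at $p_j$. By Lemma~\ref{lem:geodesic}, every harmonic map of finite deviation is $\gamma(H+b)$ for a constant $b$. We have
\[
H_1\le-\tfrac12\sum_{j>1}\lambda_j,\qquad H_k\ge\tfrac12\sum_{j<k}\lambda_j.
\]
Hence $\dev(h)\ge\frac12(H_k-H_1)\ge\frac14\sum_j\lambda_j=S/8$.
\end{proof}

\begin{remark}
Nondegenerate Scherk maps behave in the same way. By Lemma~\ref{lem:decay}, suitably normalized Scherk maps of $\frac14\lambda_j^2(1+z/R)\dd z^2$ converge locally uniformly to $\omega_j$ as $R\to\infty$. By Theorem~\ref{thm:main}(a) the corresponding solutions subconverge, so their deviations have lower limit at least $S/8$.
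\end{remark}

Next we show that the deviation need not tend to zero with $S$. The models used here are entire harmonic maps, and we do not claim that they are Scherk maps.

\begin{proposition}\label{prop:small}
Let $c_1$ be the constant of Lemma~\ref{lem:thin}, and let $0<\delta\le c_1/16$. There are normalized data with $k=1$ and $S\le\delta$, and a marked sphere on which every harmonic map has $\dev(h)\ge c_1/8$.
\end{proposition}

\begin{proof}
Let $\omega=(\beta,\zeta)$ be the map of Lemma~\ref{lem:thin}, and put $M=\int_\C e^{2\beta}|\nabla\zeta|^2$. Choose a smooth $\chi_0\ge0$ that is positive exactly on the open unit disk. Let $X$ be $\C\cup\{\infty\}$ with the conformal structure of $|\dd z|^2+A\chi_0\dd\zeta^2$, and let $\eta=z$ on $\{|z|>1\}$.

On $X$ the Dirichlet integrand of $\zeta$ is $|\nabla\zeta|^2(1+A\chi_0|\nabla\zeta|^2)^{-1/2}\dd x\dd y$. It tends to zero on the unit disk as $A\to\infty$. So for large $A$,
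\begin{equation}\label{eq:drop}
\int_{X\backslash D}e^{2\beta}|\dd\zeta|^2\le(1-c_1/2)M .
\end{equation}

Let $h=(\beta',\zeta')$ be harmonic on $X\backslash D$ with $\sigma=\dev(h)<\infty$. The maximum principle for $d(h,o)$ on the disk shows that $d(h,\omega)\le\sigma+2\delta$ everywhere. In particular $|\beta'-\beta|\le\sigma+2\delta$. The circular means of $\beta'$ and $\beta$ are convex in $\log|z|$ and differ by a bounded amount, so their limiting slopes agree. By \eqref{eq:horo} and Stokes' theorem,
\[
\int_{X\backslash D}e^{2\beta'}|\dd\zeta'|^2=M.
\]

The formula $\cosh d(h,\omega)=\cosh(\beta'-\beta)+\frac12e^{\beta+\beta'}(\zeta'-\zeta)^2$ shows that $e^{\beta'}(\zeta'-\zeta)$ is bounded. Take cutoff functions increasing to $1$ whose Dirichlet integrals tend to zero. Test $\operatorname{div}(e^{2\beta'}\nabla\zeta')=0$ against their products with $\zeta'-\zeta$. In the limit,
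\[
M=\int_{X\backslash D} e^{2\beta'}\langle\dd\zeta',\dd\zeta\rangle.
\]
The Cauchy--Schwarz inequality and \eqref{eq:drop} now give $M\le e^{2\sigma+4\delta}(1-c_1/2)M$. Hence $2\sigma+4\delta\ge c_1/2$, and $\sigma\ge c_1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Use Proposition~\ref{prop:series} for $S_0\ge1$ and for the last assertion. For $S_0<1$ use Proposition~\ref{prop:small} with $\delta=\min\{S_0,c_1/16\}$.
\end{proof}

\section{Exponential convergence at the punctures}\label{sec:exp}

In this section constants may depend on the maps. Step 1 below sharpens the computation of \cite[Proposition B.2]{LLX}. Step 2 uses the limiting geodesics of \cite{HTTW} and \cite[Lemma 6.3]{LLX}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
We work in the coordinate $z=\eta_i$, and write $\omega=\omega_i$ and $\Hopf(h)=q\dd z^2$.

\emph{Step 1: the Hopf differentials.} Let $T$ be parallel transport from $\omega(z)$ to $h(z)$. The Hessian inequality for the squared distance gives
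\[
\Delta\tfrac12d(h,\omega)^2\ge|\dd h-T\dd\omega|^2;
\]
see \cite[Appendix B]{LLX}. A bounded subharmonic function has finite Riesz mass near a puncture. So the $L^2$ norm of $\dd h-T\dd\omega$ on the disk $B(z,|z|/2)$ tends to zero as $z\to\infty$.

By Lemma~\ref{lem:decay}, $|\dd\omega|=O(|z|^{n/2})$. Also
\[
|q-P|\le C|\dd h-T\dd\omega|\,\big(|\dd h-T\dd\omega|+|\dd\omega|\big).
\]
The mean value property on $B(z,|z|/2)$ gives $q-P=o(|z|^{n/2-1})$. Thus $\sqrt q-\sqrt P=o(|z|^{-1})$, and only exponents less than $-1$ occur in its expansion at infinity.

On the universal cover of a punctured neighborhood of $\infty$, let $w$ and $W$ be the termwise primitives of $\sqrt q$ and $\sqrt P$, without constant terms. Then $w-W\to0$, and $|W|\sim\varrho$ in every sector of finite opening. If $n$ is even, the deck transformation adds the same constant to $w$ and $W$. If $n$ is odd, it changes the sign of both.

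\emph{Step 2: the limiting geodesics.} For large $L$, the maps $F_1=h\circ w^{-1}$ and $F_2=\omega\circ W^{-1}$ are defined on the sector
\[
\{|\tau|>L,\ -2\pi<\arg\tau<(n+5)\pi\}
\]
of the Riemann surface of the logarithm. Both have Hopf differential $\dd\tau^2$. They are at bounded distance, since $w-W$ and $|\dd F_2|$ are bounded.

Fix $c<c'<2$. Apply Lemma~\ref{lem:decay} on disks centered at $\tau$ of radius $(1-\epsilon)|\tau|$, with $\epsilon$ small. The three quantities in that lemma are then $O(e^{-c'|\tau|})$ for both maps. We also take $\epsilon$ so small that $c'\cos\epsilon>c$.

Let $j\in\{0,\dots,n+2\}$ and $j\pi-\epsilon\le\arg\tau\le(j+1)\pi+\epsilon$, with $|\tau|$ large. On the vertical ray $\tau+(-1)^j\ii t$, $t\ge0$, the modulus is at least $\max\{|\tau|,t\}\cos\epsilon$. Integrating the vertical derivative shows that $F_l$ has a limit $\gamma_{l,j}(\re\tau)$ along the ray, and that
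\begin{equation}\label{eq:limit}
d\big(F_l(\tau),\gamma_{l,j}(\re\tau)\big)=O(e^{-c|\tau|}),\qquad l=1,2.
\end{equation}
The curve $\gamma_{l,j}:\R\to\HH^2$ is a limit of curves whose speed tends to $2$ and whose curvature tends to $0$. So it is a geodesic of speed $2$. Since $\gamma_{1,j}$ and $\gamma_{2,j}$ are at bounded distance, $\gamma_{1,j}(x)=\gamma_{2,j}(x+b_j)$ for some $b_j\in\R$. Therefore
\begin{equation}\label{eq:shift}
d\big(F_1(\tau),F_2(\tau+b_j)\big)=O(e^{-c|\tau|})\quad\text{for }j\pi\le\arg\tau\le(j+1)\pi .
\end{equation}

\emph{Step 3: the coordinate.} Consider $d(F_2(\tau+b_j),F_2(\tau+b_{j+1}))$ along the ray $\arg\tau=(j+1)\pi$. It tends to $0$ by \eqref{eq:shift}, and to $2|b_j-b_{j+1}|$ by \eqref{eq:limit}. So all the $b_j$ equal one number $b$. If $n$ is odd, the deck transformation gives $b_{n+2}=-b_0$, so $b=0$.

In both cases $\phi=W^{-1}(w+b)$, with the branch of $W^{-1}$ taking values near $z$, is single-valued near $\infty$. It does not depend on $c$. It satisfies $\phi(z)=z+O(|z|^{-n/2})$ and $\phi^*(P\dd z^2)=q\dd z^2$. By \eqref{eq:shift}, $\tilde\eta_i=\phi\circ\eta_i$ is the required coordinate.

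\emph{Step 4: the exponent.} Take $k=2$ and $\omega_j(z)=\gamma_j(2\re z)$, where $\gamma_1,\gamma_2$ are unit speed geodesics at positive distance from each other. Then $P=1$ and $\varrho=|z|$. Let $h$ be given by Theorem~\ref{thm:main}(b). Choose coordinates with $\gamma_1=\{x_2=0\}$ and $x_2>0$ on $\gamma_2$.

The Dirichlet solutions take values in $\{x_2\ge0\}$, hence so does $h$. Since $x_2\circ h\not\equiv0$, equation \eqref{eq:linear} and the strong maximum principle give $x_2\circ h>0$. On $E_1$ we have $|\dd h|^2\to4$. So for each $c'>2$, the function $e^{-c'|z|}$ is a subsolution of $\Delta-|\dd h|^2$ near infinity. By comparison, $x_2\circ h$ is at least a positive multiple of it there. Since $x_2\circ h=\sinh d(h,\gamma_1)$, the estimate fails for every $c>2$.
\end{proof}

\appendix
\section{Entire harmonic maps close to a geodesic}\label{app:thin}

We use horocyclic coordinates with $o=(0,0)$. For a harmonic map $(\beta,\zeta)$ we write $\rho=\Delta\beta=e^{2\beta}|\nabla\zeta|^2$. This density is unchanged by the isometries $(\beta,\zeta)\mapsto(\beta+a,e^{-a}\zeta+a')$. We apply Jensen's inequality to potentials of small mass as in \cite{BM}.

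\begin{lemma}\label{lem:thin}
There is an absolute $c_1>0$ with the following property. For every $\delta>0$ there is a harmonic map $\omega:\C\to\HH^2$ with $\omega(0)=o$, with $d(\omega,o)\le\delta$ on $\{|z|\le2\}$, and with
\[
0<c_1\int_\C\rho\le\int_{|z|<1}\rho .
\]
\end{lemma}

\begin{proof}
Let $n$ be a large integer, let $M\in(0,1)$ be small, and put $t=\re z^n$. Choose a smooth function $\psi$ with $\psi(0)=0$ and $0\le\psi'\le4$, such that $\psi'$ has period $2\pi/n$, has mean $1$, and is supported where $\cos n\theta\le-\frac12$. Put $b(\theta)=\cos\psi(\theta)$. Then $|b(\theta)-\cos\theta|\le2\pi/n$.

\emph{Step 1: a Dirichlet problem of mass $M$.} For $s>2$ and $\lambda\ge0$, let $\omega=(\beta,\zeta)$ be harmonic on $B_s=\{|z|<s\}$ with boundary values $(t,\lambda b)$. Then $t-\beta$ is the Green potential of $\rho$. The mass $\int\rho$ is continuous in $\lambda$ and vanishes at $\lambda=0$.

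While the mass is at most $1$, Jensen's inequality bounds $\int e^{-2\beta}$ in terms of $s$ and $n$. By Cauchy--Schwarz this bounds $\int|\nabla\zeta|$, and the trace inequality then bounds $\lambda$. So some $\lambda>0$ gives mass exactly $M$.

After an isometry, which rescales $\lambda$, we have
\[
\beta(z)=t(z)+\frac1{2\pi}\int_{B_s}\log N(z,z')\,\rho(z'),\qquad
N(z,z')=\frac{|z-z'|}{(1+|z'|)\,|1-z\bar z'/s^2|}.
\]
The kernel satisfies
\begin{equation}\label{eq:kernel}
N\le2(1+|z|),\qquad \frac1N\le2+\frac{2(1+|z|)}{|z-z'|}.
\end{equation}
For the first bound, use $|1-z\bar z'/s^2|\ge\frac12$ if $|z|\le s/2$, and $|z-z'|\le s|1-z\bar z'/s^2|$ otherwise. The second follows from $1+|z'|\le1+|z|+|z-z'|$.

\emph{Step 2: the oscillation of $\zeta$.} By \eqref{eq:horo}, $\zeta$ minimizes $\int e^{2\beta}|\nabla\zeta|^2$ among functions with its boundary values. Compare it with $\lambda\min\{r,1\}b(\theta)$. We have $e^{2\beta}\le2(1+r)e^{2t}$, and $2t\le-r^n$ on the support of $b'$. Hence
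\begin{equation}\label{eq:Mlambda}
M\le C\lambda^2 .
\end{equation}

Let $\Theta=\{\theta:\cos n\theta\ge\frac12\}$ and $\frac12<r_0<1$. For $\theta\in\Theta$ we have $2t\ge r^n$. Since $M/\pi\le\frac12$, Jensen's inequality and \eqref{eq:kernel} give
\[
\int_{r_0}^se^{-2\beta(re^{\ii\theta})}\frac{\dd r}r\le\epsilon:=C\sup_{a\ge0}\int_{r_0}^\infty e^{-r^n}\Big(1+\frac{1+r}{|r-a|}\Big)^{1/2}\dd r .
\]
By H\"older's inequality, $\epsilon\to0$ as $r_0\to1$ and $n\to\infty$. Cauchy--Schwarz along these radii and \eqref{eq:Mlambda} yield
\[
\int_\Theta|\zeta(r_0e^{\ii\theta})-\lambda b(\theta)|^2\dd\theta\le\epsilon M\le C\epsilon\lambda^2 .
\]
For large $n$, both $\Theta\cap\{b\ge\frac12\}$ and $\Theta\cap\{b\le-\frac12\}$ have measure at least $c$. Fix an absolute $r_0$ close enough to $1$. For all large $n$, the oscillation of $\zeta$ on $\{|z|=r_0\}$ is then at least $\lambda/2$. By \eqref{eq:Mlambda}, there is a point $z_0$ with
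\[
|z_0|\le r_0,\qquad |\nabla\zeta(z_0)|\ge c\sqrt M.
\]

\emph{Step 3: rescaling and passing to the limit.} We have $|\dd\omega|\le|\nabla t|+|\nabla(\beta-t)|+\sqrt\rho$. For $R\le s/2$, the potential $\beta-t$ has norm at most $C_RM$ in $W^{1,1}(B_R)$. Since $|\dd\omega|$ is subharmonic, it is locally bounded independently of $s$.

Put $r_1=(1-r_0)/4$. The same argument gives
\[
|\dd\omega|\le C\big(n(1-r_1)^{n-1}+\sqrt M\big)\quad\text{on }\{|z|\le1-2r_1\}.
\]
Choose $n$ and $M$ so that the right side is at most $\min\{\delta,1\}$. Then $|\nabla\beta|\le1$ and $|\beta|\le C$ on this disk. Interior estimates for $\Delta\zeta+2\nabla\beta\cdot\nabla\zeta=0$ give
\[
\int_{B(z_0,r_1)}\rho\ge c|\nabla\zeta(z_0)|^2\ge c_1M .
\]

Replace $\omega$ by $z\mapsto\omega(z_0+r_1z)$, and move its value at $0$ to $o$ by an isometry that preserves $\rho$. As $s\to\infty$, a subsequence converges in $C^1_{\mathrm{loc}}$ to an entire harmonic map with $d(\omega,o)\le\delta$ on $\{|z|\le2\}$. Its mass on the unit disk is at least $c_1M$, and its total mass is at most $M$ by Fatou's lemma.
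\end{proof}

\end{document}
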